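\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Z}{\mathbb{Z}_{+}}

\begin{document}

\title[Exact Conditions for Sequential Choice Rules]{Exact Conditions for Stable and Strategy-Proof Matching with Sequential Choice Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study matching with contracts when the divisions of an institution choose one after another. Ayg\"un and Turhan proved that a stable and strategy-proof mechanism exists if the divisions are substitutable, size monotone and quota monotone, and vacancies are passed forward monotonically. We replace these assumptions by a necessary and sufficient condition. Each division's rule may depend arbitrarily on earlier choices. Such a design guarantees a stable and strategy-proof mechanism, however the divisions' applicant pools overlap, if and only if every division rule that can be used does so on its own, and a new offer causes later divisions only to release contracts, no more of them than the number of vacancies it fills. We also identify the largest class of divisions compatible with monotone transfers, and show that it allows transfers in any direction. The class contains rules that have no substitutable and size monotone completion.
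\end{abstract}

\maketitle

\section{Introduction}

Universities and public employers often fill their positions division by division. What a later division may do depends on what the earlier ones did, most commonly because it inherits their vacant seats. A designer would like to know which divisions can be combined, and in which ways, without losing stability or strategy-proofness.

Ayg\"un and Turhan \cite{AT} give a sufficient condition. In their \emph{generalized sequential} (GSq) rules, every division is substitutable, size monotone and quota monotone, and vacancies move forward under a monotone transfer policy. Their Theorem~1 says that a GSq rule has a substitutable and size monotone completion. The cumulative offer mechanism (COM) is then the only stable and strategy-proof mechanism.

These assumptions ask more of a division than is needed of a whole institution. Hatfield, Kominers and Westkamp \cite{HKW} characterized the rules that guarantee a stable and strategy-proof mechanism. We call such rules \emph{regular}. A regular rule need not be substitutable, and it need not have a substitutable and size monotone completion. Can the divisions be arbitrary regular rules? If so, how may they interact?

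Theorem~\ref{thm:exact} answers both questions. It allows a division's rule to depend in any way on the contracts chosen before it. The aggregate rule is regular for every overlap of the applicant pools if and only if the design is \textbf{balanced}, which means two things:
\begin{itemize}
\item every division rule that can come into use is regular;
\item after one new offer to a division, later divisions take back no contract, and together they release no more contracts than that division gained.
\end{itemize}
The second requirement does not mention incentives. Once it holds, the interaction among divisions cannot create an opportunity to manipulate.

Theorem~\ref{thm:monotone} treats monotone transfers. A division can be used with all such policies if and only if it is regular at each capacity and quota monotone on the sets that can arise in the COM. With these divisions, vacancies may also move backward or in cycles. Theorem~1 of \cite{AT} is a special case.

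Completions are not available at this level of generality. We first give each division its own applicants, so that nobody can influence the rule that is applied to her. We then show that strategy-proofness survives when several applicants are merged into one.

\subsection{Literature Review}

The closest work is \cite{AT}. It builds on the transfer conditions of Westkamp \cite{W}, the slot-specific priorities of Kominers and S\"onmez \cite{KS}, the dynamic reserves of \cite{AT20}, and the completions of Hatfield and Kominers \cite{HK}. Hatfield, Kominers and Westkamp \cite{HKW17} give sufficient conditions for the regularity of institutions whose substitutable and size monotone divisions share positions through an allotment function. Their allotments need not be sequential, and we do not claim to subsume their result. Horan and Manjunath \cite{HoM} characterize the exclusion constraints under which sequential composition preserves path independence and size monotonicity.

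Backward transfers by repeated passes come from \cite{AT23}, where the categories are responsive. Recently, \cite{AT26} proved substitutability and size monotonicity for a family of Indian de-reservation rules by describing the number of transferred seats as a least solution. Least solutions also appear in our proof of Theorem~\ref{thm:monotone}. Hirata and Kasuya \cite{HiK26} show that strong observable substitutability, introduced in \cite{HKO}, turns strategy-proofness of the COM into weak group strategy-proofness. We use this in Proposition~\ref{prop:group}.

Our merging lemma is a variant of the sufficiency theorem of \cite{HKW}, and we give it a short direct proof. Making one copy of a contract for each division follows the treatment of slots in \cite{KS}. Order independence is known from \cite{HiK14,HKW}, and the uniqueness argument is that of \cite{HiK17}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:rules} defines the choice rules. The results are in Section~\ref{sec:results} and the applications in Section~\ref{sec:apps}. Section~\ref{sec:concl} concludes, and the Appendix contains the proofs.

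\section{Preliminaries}\label{sec:model}

The sets $I$ of individuals, $S$ of institutions and $X$ of contracts are finite. A contract $x$ names one institution and one individual $\bi(x)$, its \emph{owner}. For $Y\subseteq X$, let $Y_s$ be the contracts in $Y$ that name $s$. We write $Y+x$ for $Y\cup\{x\}$. Individuals have strict preferences over their own contracts and being unmatched. The \emph{list} $P_i$ of individual $i$ consists of her acceptable contracts, best first.

A \emph{choice rule} of $s$ selects from each $Y\subseteq X_s$ a subset $C(Y)$ with at most one contract per individual. It \emph{rejects} $R(Y)=Y\setminus C(Y)$. For $Y\subseteq X$ we put $C_s(Y)=C_s(Y_s)$. A rule is \emph{substitutable} if $Y\subseteq Z$ implies $R(Y)\subseteq R(Z)$, and \emph{size monotone} if $Y\subseteq Z$ implies $|C(Y)|\le |C(Z)|$. It satisfies \emph{irrelevance of rejected contracts} (IRC) if $C(Z)\subseteq Y\subseteq Z$ implies $C(Y)=C(Z)$. The first two properties together imply the third \cite{AS}. A \emph{completion} of $C$ is a map with $\overline C(Y)\subseteq Y$ that equals $C(Y)$ whenever $\overline C(Y)$ has at most one contract per individual.

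A \emph{matching} is a set with at most one contract per individual. A matching $Y$ of acceptable contracts is \textbf{stable} if $C_s(Y)=Y_s$ for all $s$ and it is not blocked. A \emph{block} is a nonempty matching $Z\subseteq X\setminus Y$ such that $Z_s\subseteq C_s(Y\cup Z)$ for all $s$ and every owner in $Z$ prefers $Z$ to $Y$. A mechanism is stable if all its outcomes are. It is \textbf{strategy-proof} if no individual ever gains by misreporting.

A contract $x\notin A$ \emph{can be offered at} $A$ if its owner has no contract in $C(A)$. An \emph{offer process} is a sequence in which each contract can be offered at the set of its predecessors. The set of contracts in an offer process is \emph{observable}. A \emph{run} for a profile $P$ is an offer process in which everyone offers an initial segment of her list, in order. It is \emph{complete} if it cannot be extended to a longer run. The COM \cite{HM} returns $C(A)$, where $A$ is the set of a complete run. In a market with several institutions, $C(A)$ means $\bigcup_s C_s(A)$.

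\begin{definition}
A choice rule $C$ is \textbf{regular} if:
\begin{enumerate}
\item[(R1)] $R(A)\subseteq R(A+x)$ whenever $A$ is observable and $x$ can be offered at $A$;
\item[(R2)] $|C(A)|\le |C(A+x)|$ for all such $A$ and $x$;
\item[(R3)] the COM is strategy-proof when $C$ is the only rule in the market;
\item[(R4)] $C(Y)=C(A)$ whenever $A$ is observable and $C(A)\subseteq Y\subseteq A$.
\end{enumerate}
\end{definition}

Conditions (R1)--(R3) are the observable substitutability, observable size monotonicity and non-manipulability via contractual terms of \cite{HKW}. Under (R1) the COM is well defined (Lemma~\ref{lem:basic}). Condition (R4) follows from IRC.

\begin{fact}[\cite{HKW}]\label{fact}
\textup{(a)} If every institution has a regular rule, then the COM is stable and strategy-proof, and no other mechanism is both.

\textup{(b)} If a rule satisfies IRC and is not regular, then there is a market, consisting of this rule and institutions with unit demand, that has no stable and strategy-proof mechanism.
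\end{fact}

IRC is assumed throughout \cite{HKW}. We need part (a) under (R4) alone, so we prove it in the Appendix.

\section{Sequential Choice Rules}\label{sec:rules}

Fix an institution $s$ with divisions $1,\dots,K$. A \emph{history} for division $k$ is a list $h=(G^1,\dots,G^{k-1})$ of sets chosen by the earlier divisions. A \textbf{sequential design} specifies, for each $k$ and $h$, a choice rule $C^k(\cdot\,;h)$ on $X_s$ that satisfies IRC.

The \textbf{aggregate rule} $C$ treats a set $Y$ in $K$ steps. In step $k$, division $k$ applies the rule given by the history to those contracts in $Y$ whose owners have not yet been chosen. The union of the $K$ choices is $C(Y)$. Deleting contracts that no division chooses changes no step, so $C$ satisfies IRC.

\subsection*{Overlap of Applicant Pools}

The same divisions may serve the same applicants or different ones. A \emph{relabeling} of a design consists of injections $\pi_1,\dots,\pi_K$ from $X_s$ into another finite set of contracts such that
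\[
\bi(\pi_k x)=\bi(\pi_k y)\iff \bi(x)=\bi(y).
\]
In the relabeled design, division $k$ chooses $\pi_k C^k(\pi_k^{-1}(Y);h)$ from $Y$, where $h$ is the history written in the original labels. A relabeling changes only which individuals and contracts the divisions share. Identity maps give the original design.

At one extreme, $\pi_kx=(x,k)$ is owned by $(\bi(x),k)$, so that nothing is shared. We call the resulting aggregate rule the \textbf{separated rule} $\widehat C$. Its argument is a tuple $\bA=(A^1,\dots,A^K)$ of subsets of $X_s$, from which division $k$ chooses
\[
G^k(\bA)=C^k\bigl(A^k;h^k(\bA)\bigr),\qquad h^k(\bA)=\bigl(G^1(\bA),\dots,G^{k-1}(\bA)\bigr).
\]
We call $\bA$ a \emph{configuration} if each $A^k$ is observable for $C^k(\cdot\,;h^k(\bA))$.

\begin{definition}
A sequential design is \textbf{balanced} if, for every configuration $\bA$ and every division $j$:
\begin{enumerate}
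\item[(B1)] the rule $C^j(\cdot\,;h^j(\bA))$ is regular;
\item[(B2)] if $x$ can be offered at $A^j$ under this rule, and $\bA'$ is obtained by adding $x$ to $A^j$, then $G^k(\bA')\subseteq G^k(\bA)$ for all $k>j$, and
\[
\sum_{k>j}\bigl|G^k(\bA)\setminus G^k(\bA')\bigr|\le |G^j(\bA')|-|G^j(\bA)|.
\]
\end{enumerate}
\end{definition}

Under (B1), the right-hand side is $0$ or $1$.

\subsection*{Transfer Policy}

In the leading case, divisions interact only through their capacities. Division $k$ then has a finite interval $\Lambda_k\subseteq\Z$ of possible capacities. For each $a\in\Lambda_k$ it has a rule $C^k(\cdot\,;a)$ that satisfies IRC and chooses at most $a$ contracts. Let $\Lambda=\prod_k\Lambda_k$. For $\lambda\in\Lambda$, let $C_\lambda$ be the aggregate rule with capacities fixed at $\lambda$. Let $\rho(Y,\lambda)\in\Z^K$ be the vector of vacancies that $C_\lambda$ leaves when applied to $Y$. Write $|v|$ for the sum of the coordinates of $v$.

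\begin{definition}
A \emph{transfer policy} is a map $q:\Z^K\to\Lambda$ from vacancies to capacities. It is \emph{forward} if $q^k(r)$ depends only on $r_1,\dots,r_{k-1}$. It is \textbf{monotone} if $r\le r'$ implies
\begin{equation}\label{eq:mon}
q(r)\le q(r')\quad\text{and}\quad |q(r')|-|r'|\le |q(r)|-|r|.
\end{equation}
\end{definition}

The aggregate rule of a policy is computed in passes. Put $r^0=0$ and $r^{t+1}=\rho(Y,q(r^t))$. Stop when $r^{t+1}=r^t$, and let $C(Y)=C_{q(r^t)}(Y)$. If the passes never stop, let $C(Y)=\emptyset$. Under the hypotheses of Theorem~\ref{thm:monotone}(a), they stop on every set that appears in (R1)--(R4). Let $\overline C$ be defined in the same way, except that a division removes only the contracts it chooses and leaves their owners' other contracts available.

If $q$ is forward, the first $k$ divisions are settled from pass $k$ on. The result is the sequential design in which division $k$ has capacity $q^k(r_1,\dots,r_{k-1})$. This is the procedure of \cite{AT}, and \eqref{eq:mon} is then their monotonicity condition.\footnote{Policies in \cite{AT} may be unbounded. Capping them above every capacity that can arise preserves both the rule and \eqref{eq:mon}, so finiteness of $\Lambda$ costs nothing.}

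\subsection*{Conditions on Divisions' Choice Rules}

\begin{definition}
Division $k$ is \textbf{admissible} if $C^k(\cdot\,;a)$ is regular for every $a\in\Lambda_k$, and
\begin{equation}\label{eq:oqm}
C^k(A;a-1)\subseteq C^k(A;a)\quad\text{and}\quad |C^k(A;a)|\le |C^k(A;a-1)|+1
\end{equation}
whenever $a-1,a\in\Lambda_k$ and $A$ is observable for $C^k(\cdot\,;a)$.
\end{definition}

A \emph{GSq division} is substitutable and size monotone at each capacity and satisfies \eqref{eq:oqm} for all sets $A$. Every GSq division is admissible, by \cite{HM} or by Lemma~\ref{lem:merge} with one agent per contract. The converse fails.

\begin{example}\label{ex:strict}
One senior applicant has contracts $x_0,x_1$ and another has $y_0,y_1$. Four assistants have one contract each, $z_{00},z_{01},z_{10},z_{11}$. The division scans the contracts in the order just given and accepts available ones while capacity remains. It skips a second contract of the same individual, and it skips $z_{uv}$ if it has accepted $x_u$ and $y_v$.

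IRC and \eqref{eq:oqm} are immediate. At capacities $0$ and $1$ the rule is substitutable and size monotone. At higher capacities the seniors keep their first offers, and the assistants have nothing to gain from misreporting. A new offer revives no contract, and if accepted it displaces at most one. In particular, the second senior displaces only $z_{uv}$ if that contract is held, and otherwise at most the last assistant. So the division is admissible.

At capacity $5$, any completion rejects exactly $z_{uv}$ from $\{x_u,y_v,z_{00},z_{01},z_{10},z_{11}\}$. A substitutable completion therefore rejects every assistant from the set of all contracts. It chooses at most four contracts there, so it is not size monotone. The argument uses the rule only on observable sets. By Theorem~1 of \cite{AT}, no GSq rule agrees with it on those sets.
\end{example}

\section{Stable and strategy-proof mechanisms}\label{sec:results}

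Our main result characterizes the sequential designs that work for every overlap.

\begin{theorem}\label{thm:exact}
For any sequential design, the following are equivalent.
\begin{enumerate}
\item[(a)] The aggregate rule of every relabeling is regular.
\item[(b)] The separated rule is regular.
\item[(c)] The design is balanced.
\end{enumerate}
\end{theorem}

Thus disjoint applicant pools are the worst case. Combining the theorem with Fact~\ref{fact} gives the following.

\begin{corollary}
If all institutions use balanced designs, the COM is the only stable and strategy-proof mechanism. If a design is not balanced, then its separated rule, together with suitable unit-demand institutions, admits no stable and strategy-proof mechanism.
\end{corollary}

One might hope to check only the overlap at hand, and to replace (B2) by conditions (R1) and (R2) for the aggregate rule. This is not enough, even with two responsive divisions.

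\begin{example}\label{ex:overlap}
We write an example of \cite{HKW} as a sequential design. Individual $i$ owns $x,x'$ and individual $j$ owns $y,y'$. Division 1 has one seat, accepts only $x'$ and $y'$, and prefers $y'$. Division 2 accepts only $x$ and $y$, and has capacity $2r_1$. The aggregate rule chooses $\{y'\}$ if possible, otherwise $\{x'\}$ if possible, and otherwise everything available. It is substitutable. It satisfies (R2), because nobody can make an offer at $\{x,y\}$. Yet if $i$ lists $(x',x)$ and $j$ lists $(y,y')$, then $i$ is unmatched, while she obtains $x$ by listing it alone.
\end{example}

The next result determines which divisions can be used with monotone transfers.

\begin{theorem}\label{thm:monotone}
\textup{(a)} If every division is admissible and $q$ is monotone, forward or not, then the aggregate rule is regular.

\textup{(b)} If a division is not admissible, then it can be placed after a one-seat division, under a forward monotone policy, so that the aggregate rule is not regular.

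\textup{(c)} If every division is a GSq division and $q$ is monotone, forward or not, then $\overline C$ is a completion of $C$ that is substitutable and size monotone and satisfies IRC.
\end{theorem}

By (a) and (b), the admissible divisions form the largest class that contains the one-seat divisions and guarantees a stable and strategy-proof mechanism under monotone transfers. Part (c) for forward policies is Theorem~1 of \cite{AT}.

Substitutable and size monotone completions also give \emph{weak group strategy-proofness}: no coalition can misreport so that all its members strictly gain \cite{HK}. This conclusion extends beyond GSq rules as well. Consider the condition
\begin{equation}\label{eq:strong}
R(A)\subseteq R(B)\ \text{ and }\ |C(A)|\le|C(B)|\quad\text{for all observable }A\subseteq B.
\end{equation}
Its first half is strong observable substitutability. The division of Example~\ref{ex:strict} satisfies \eqref{eq:strong}. Indeed, at capacities of two or more, $B$ has at most one contract per individual, so it can be reached from $A$ by further offers.

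\begin{proposition}\label{prop:group}
Suppose that $q$ is forward and monotone, and that every division is admissible and satisfies \eqref{eq:strong} at each capacity. Then the aggregate rule satisfies \eqref{eq:strong}. If all institutions are of this kind, the COM is weakly group strategy-proof.
\end{proposition}

\section{Practical Choice Rules}\label{sec:apps}

\subsection{De-reservation in India}

Let the divisions be the open category followed by the reserved categories. Let each use the meritorious horizontal rule of S\"onmez and Yenmez \cite{SY}, with any added seats left unreserved. These are GSq divisions \cite[proof of Proposition~1]{AT}. Let $\overline q$ be the initial capacities. Return vacant seats of the Other Backward Classes (OBC) to the open category by setting
\[
q^{o}(r)=\overline q^{\,o}+\min\{r_{OBC},\overline q^{\,OBC}\},
\]
and keep the other capacities fixed. This policy is monotone but not forward. By Theorem~\ref{thm:monotone} and Fact~\ref{fact}, the COM is stable and strategy-proof. This holds with horizontal reservations and with applicants who care about the category of their seat.

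\subsection{Overlapping Ceilings}

Three divisions each take their highest-ranked eligible applicants up to capacity. Their numbers of hires must satisfy $n_1\le1$, $n_1+n_2\le2$, $n_1+n_3\le2$ and $n_1+n_2+n_3\le3$. Filling them in order amounts to the policy
\[
q^1=1,\qquad q^2=1+r_1,\qquad q^3=1+\min\{r_1,r_2\}.
\]
It is not monotone, since moving from $(r_1,r_2)=(0,1)$ to $(1,1)$ adds two seats.

The design is nevertheless balanced. When division 2 fills a vacancy, $q^3$ falls by at most one. When division 1 fills its seat, there are two cases. If division 2 held two contracts, it releases one and $q^3$ stays at $1$. Otherwise division 2 releases none and division 3 releases at most one.

\subsection{Institution-Wide Guarantees}

Two one-seat divisions rank applicants by merit, but the second gives priority to women unless the first has hired a woman. When the first division replaces a man by a woman, the second may take back a man it had rejected. This violates (B2). In general, (B2) allows a division to affect later choices only by filling a vacancy, and never by replacing one hire with another.

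\section{Conclusion}\label{sec:concl}

Balance is necessary and sufficient for a sequential design to guarantee stable and strategy-proof matching for all overlaps of its applicant pools. Admissibility is the corresponding condition on a single division under monotone transfers.

Three limits should be noted. An unbalanced design may be regular for one particular overlap, since a division may never see the contracts on which it behaves badly. For transfers that are not forward, we have considered only monotone policies. Our condition for weak group strategy-proofness is only shown to be sufficient.

\section{Appendix}

\subsection*{Runs and Merging}

In this subsection $C$ is any map with $C(Y)\subseteq Y$ that satisfies (R1) and (R2). By (R1), rejections are permanent along an offer process. Hence an individual can hold only her latest offer.

Let $M(P)$ be the set of individuals matched by the COM at $P$. Write $P\le P'$ if each list in $P$ is an initial segment of the corresponding list in $P'$. Given $P_{-i}$, a list $L$ \emph{fails} if $i\notin M(L,P_{-i})$.

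\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] All complete runs for $P$ have the same set.
\item[(b)] If $P\le P'$, then $|M(P)|\le|M(P')|$. If also $P_i=P_i'$ and $i\notin M(P)$, then $i\notin M(P')$.
\item[(c)] If $P\le P'$ and everyone whose two lists differ is unmatched at $P'$, then $M(P)=M(P')$.
\item[(d)] The COM is strategy-proof if and only if, for all $i$ and $P_{-i}$, there is a set $F$ such that a list fails exactly when all its entries lie in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The possible next offers depend only on the current set $B$. If $x\ne y$ are both possible, they have different owners, and by (R1) each remains possible after the other. So both lead to $B+x+y$. Downward induction on $|B|$ shows that all complete continuations from $B$ end at the same set.

(b) A complete run for $P$ is a run for $P'$. Extend it to a complete one and use (R1) and (R2).

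(c) By (b), $M(P')\subseteq M(P)$ and $|M(P)|\le|M(P')|$.

(d) Suppose that the COM is strategy-proof, and let $F$ be the set of $i$'s contracts that she obtains under no list. A list inside $F$ fails. If a failing list had an entry outside $F$, she would gain by misreporting it.

Conversely, suppose that $F$ exists, and let $x$ be the first entry of $L$ outside $F$. The initial segment before $x$ fails, and the one ending at $x$ does not. So the latter gives her $x$, and a complete run for it is complete for $L$. She therefore always receives her first listed contract outside $F$, if there is one, and cannot gain by misreporting.
\end{proof}

Now call the owners of contracts \emph{agents}, and partition them into \emph{groups}. To \emph{merge} is to treat each group as one individual who owns all its members' contracts. The map $C$ is unchanged.

\begin{lemma}\label{lem:merge}
If $C$ satisfies \textup{(R1)--(R3)} for the agents, it satisfies them for the groups.
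\end{lemma}

\begin{proof}
An offer process for the groups is one for the agents, which gives (R1) and (R2). A profile $P$ of the groups induces a profile of the agents, in which each agent lists her own entries of her group's list in the same order. Let $N(P)$ be the set of agents matched by the agents' COM at this profile. Every run of the groups for $P$ is a run of the agents for the induced profile.

Fix a group $i$ and lists $P_{-i}$, and let $J=M(\emptyset,P_{-i})$. A \emph{cut} is a profile $Q\le P_{-i}$ with $Q_j$ nonempty for $j\in J$ and $Q_j=P_j$ for the other groups $j\ne i$. Let $T(Q)$ be the set of agents who own the last entries of the lists $Q_j$, $j\in J$. Thus $|T(Q)|=|J|$. Call $Q$ \emph{tight} if $N(\emptyset,Q)=T(Q)$. Say that $Q$ \emph{excludes} a list $L$ of group $i$ if no agent of $i$ belongs to $N(L,Q)$.

\medskip\noindent\emph{Step 1. If $L$ fails, some tight cut excludes it.}
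By Lemma~\ref{lem:basic}(c), $M(L,P_{-i})=J$. Take a complete run of the groups, and let $Q$ list the offers made by groups other than $i$. Then $Q$ is a cut. The run exhausts $(L,Q)$, so it is a complete run of the agents for that profile. The contracts held at its end are the last offers of the groups in $J$. Hence $N(L,Q)=T(Q)$, and $Q$ excludes $L$. By Lemma~\ref{lem:basic}(c) for the agents, $N(\emptyset,Q)=T(Q)$.

\medskip\noindent\emph{Step 2. If a tight cut $Q$ excludes $L$, then $L$ fails.}
By Lemma~\ref{lem:basic}(c), $N(L,Q)=T(Q)$. Take a complete run of the groups for $(L,Q)$. It extends to a complete run of the agents. If some $j\in J$ were unmatched at the end of the groups' run, all of $Q_j$ would be rejected permanently. This is impossible, because an agent of $j$ belongs to $N(L,Q)$. So all of $J$ is matched, and the run is also complete for $(L,P_{-i})$. By (R2), it ends with at most $|N(L,Q)|=|J|$ contracts held. Thus $i$ is unmatched.

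\medskip\noindent\emph{Step 3. There is a greatest tight cut.}
A tight cut exists, by Step 1 with $L=\emptyset$. Let $Q'$ and $Q''$ be tight, and let $Q_j$ be the longer of $Q'_j$ and $Q''_j$. Consider an agent $e\notin T(Q)$ in a group $j\ne i$, and say $Q_j=Q'_j$. Then $e\notin T(Q')=N(\emptyset,Q')$, so $e\notin N(\emptyset,Q)$ by Lemma~\ref{lem:basic}(b). Hence $N(\emptyset,Q)\subseteq T(Q)$. The same lemma gives $|N(\emptyset,Q)|\ge|J|$, so $Q$ is tight. As there are finitely many cuts, some tight cut $Q^*$ is greatest.

\medskip\noindent\emph{Step 4. Conclusion.}
By Steps 1 and 2 and Lemma~\ref{lem:basic}(b), $L$ fails if and only if $Q^*$ excludes $L$. For an agent $e$ of $i$, let $L_e$ be her part of $L$. If $Q^*$ excludes every $L_e$, it excludes $L$, by Lemma~\ref{lem:basic}(b). If it excludes $L$, it excludes every $L_e$, by Lemma~\ref{lem:basic}(c). By (R3) for the agents and Lemma~\ref{lem:basic}(d), there are sets $F_e$ of $e$'s contracts, independent of $L$, such that $Q^*$ excludes $L_e$ exactly when its entries lie in $F_e$. So $L$ fails exactly when its entries lie in $\bigcup_eF_e$. Lemma~\ref{lem:basic}(d) now gives (R3) for the groups.
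\end{proof}

\subsection*{Proof of Fact \ref{fact}(a)}

Let $C=\bigcup_sC_s$, and take the pairs $(i,s)$ as agents. For these agents the institutions operate independently, so (R1)--(R3) hold. By Lemma~\ref{lem:merge}, the COM $\Phi$ of the market is strategy-proof.

Let $A$ be the set of a complete run for $P$. Each $A_s$ is observable for $C_s$. By (R4),
\begin{equation}\label{eq:between}
C(Y)=\Phi(P)\quad\text{whenever }\Phi(P)\subseteq Y\subseteq A.
\end{equation}
Every contract that its owner prefers to her assignment lies in $A$. Hence $\Phi(P)$ is stable.

Let $\psi\ne\Phi$ be stable and strategy-proof. Among the profiles at which they differ, take $P$ with the fewest acceptable contracts. Suppose that they give some individual two different contracts, of which she prefers $x$. If she lists only $x$, strategy-proofness implies that one mechanism still gives her $x$ and the other does not. This contradicts the choice of $P$.

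So anyone treated differently is unmatched under one of the two mechanisms. It follows that $\psi(P)\subseteq A$, and \eqref{eq:between} gives $C(\psi(P)\cup\Phi(P))=\Phi(P)$. If $\Phi(P)\setminus\psi(P)$ is nonempty, it blocks $\psi(P)$. Otherwise $C(\psi(P))=\Phi(P)\ne\psi(P)$. Either way $\psi(P)$ is not stable. \qed

\subsection*{Proof of Theorem \ref{thm:exact}}

We first relate the aggregate rule $C$ to the separated rule $\widehat C$. Suppose that $\widehat C$ is regular, and merge the agents $(i,1),\dots,(i,K)$ into $i$. By Lemma~\ref{lem:merge}, $\widehat C$ still satisfies (R1)--(R3).

For a profile $P$, let $P^+$ replace each entry $x$ by $(x,1),\dots,(x,K)$. An \emph{orderly process} is a run of the merged individuals under $\widehat C$ for some profile $P^+$. For $A\subseteq X_s$, define $\widehat A=(A^1,\dots,A^K)$ by
\begin{equation}\label{eq:cascade}
A^1=A,\qquad A^{k+1}=A^k\setminus G^k(\widehat A).
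\end{equation}
These equations have a unique solution, because $G^k$ depends only on the first $k$ components.

\begin{lemma}\label{lem:forward}
Suppose that $\widehat C$ is regular.
\begin{enumerate}
\item[(a)] An orderly process whose offers to division 1 form the set $A$ extends to an orderly process with set $\widehat A$. In that case division $k$ chooses $G^k(\widehat A)$ in the computation of $C(A)$. In particular, $y\in R(A)$ if and only if $(y,K)$ is rejected at $\widehat A$.
\item[(b)] If $A$ is observable for $C$, then $\widehat A$ is the set of an orderly process. If $x$ can be offered at $A$, this process extends to one with set $\widehat{A+x}$.
\item[(c)] $C$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $(y,k)$ is rejected, $k<K$, and $(y,k+1)$ has not been offered. Then $(y,k)$ is its owner's latest offer, so she holds nothing and can offer $(y,k+1)$. Repeat this for as long as possible. A copy $(y,k+1)$ is offered only after $(y,k)$ is rejected, and rejections are permanent. So the final tuple satisfies \eqref{eq:cascade} and equals $\widehat A$.

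No individual holds two contracts at $\widehat A$. Suppose that each division $m<k$ chooses $G^m(\widehat A)$ in the computation of $C(A)$. Then division $k$ has history $h^k(\widehat A)$, and the set available to it lies between $G^k(\widehat A)$ and $A^k$. By IRC it chooses $G^k(\widehat A)$.

(b) Use induction along the offer process. By (a), the owner of $x$ holds nothing at $\widehat A$, and she has offered every copy of each of her contracts in $A$. She can therefore offer $(x,1)$, and the process remains orderly. Now apply (a).

(c) By (a) and (b), conditions (R1) and (R2) pass from $\widehat C$ to $C$. The construction in (b) turns a complete run for $P$ into a complete run for $P^+$, which holds copies of the same contracts. A profitable misreport under $C$ would thus give one for a merged individual under $\widehat C$. This proves (R3), and (R4) follows from IRC.
\end{proof}

We now prove the theorem. The implication (a)$\Rightarrow$(b) is trivial.

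\medskip\noindent\emph{(b)$\Rightarrow$(a).}
The separated rule of a relabeled design is a copy of $\widehat C$, with extra contracts that are never chosen and affect no choice. Deleting these contracts from offer processes and lists changes no held set, so this rule is regular. Apply Lemma~\ref{lem:forward}(c) to the relabeled design.

\medskip\noindent\emph{(b)$\Rightarrow$(c).}
In the rest of the proof the agents $(i,k)$ are not merged. Offers to a division never affect earlier divisions. So every configuration $\bA$ is observable for $\widehat C$: make the offers in $A^1$, then those in $A^2$, and so on. Conditions (R1) and (R2) at $\bA$ give (B2).

For (B1), let the agents of divisions $1,\dots,j-1$ list exactly their offers in processes that generate $A^1,\dots,A^{j-1}$. Let the agents of divisions after $j$ list nothing. Make the offers to the first $j-1$ divisions first. The continuations are then exactly the runs of $C^j(\cdot\,;h^j(\bA))$ for the lists of division $j$'s agents. So this rule inherits (R1) and (R2), and by Lemma~\ref{lem:basic}(a) it inherits (R3). It satisfies (R4) by IRC.

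\medskip\noindent\emph{(c)$\Rightarrow$(b).}
We show by induction that every observable set of $\widehat C$ is a configuration. Let $\bA$ be a configuration, and let $\bA'$ result from an offer $x$ to division $j$. The first $j$ components of $\bA'$ are observable for their rules, which have not changed.

Let $k>j$, and take an offer process for $C^k(\cdot\,;h^k(\bA))$ that generates $A^k$. If $B$ is the set of an initial segment of it, then $(A^1,\dots,A^{k-1},B,\emptyset,\dots,\emptyset)$ is a configuration. Applying (B2) to this configuration and $x$ gives
\[
C^k(B;h^k(\bA'))\subseteq C^k(B;h^k(\bA)).
\]
So the same sequence is an offer process for $C^k(\cdot\,;h^k(\bA'))$. Hence $\bA'$ is a configuration. Conditions (R1) and (R2) for $\widehat C$ now follow from (B1) and (B2).

By Lemma~\ref{lem:basic}(a), we may compute the COM by letting the agents of division 1 finish, then those of division 2, and so on. An agent of division $k$ receives her outcome in the COM of a rule $C^k(\cdot\,;h)$. The history $h$ arises in a configuration and does not depend on her report. So (B1) gives (R3). Finally, (R4) follows from IRC. \qed

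\subsection*{Proof of Theorem \ref{thm:monotone}}

We prove part (a) in four steps.

\medskip\noindent\emph{Step 1. Fixed capacities.}
For $\lambda\in\Lambda$, the design with capacities fixed at $\lambda$ is balanced. So $C_\lambda$ and its separated rule $\widehat C_\lambda$ are regular. In an orderly process for $\widehat C_\lambda$, the offers to division $k$ form an offer process for $C^k(\cdot\,;\lambda_k)$. Hence no division's vacancies increase along it. By Lemma~\ref{lem:forward}, if $A$ is observable for $C_\lambda$ and $x$ can be offered at $A$, then
\begin{equation}\label{eq:V1}
\rho(A+x,\lambda)\le\rho(A,\lambda).
\end{equation}

Next, let $\mu\le\lambda$ in $\Lambda$, and let $A$ be observable for $C_\lambda$. We claim that
\begin{equation}\label{eq:V2}
C_\mu(A)\subseteq C_\lambda(A)\quad\text{and}\quad\rho(A,\mu)\le\rho(A,\lambda).
\end{equation}
Apply \eqref{eq:oqm} to the initial segments of a process, lowering the capacity one unit at a time. This shows that an offer process for $C^k(\cdot\,;\lambda_k)$ is one for $C^k(\cdot\,;\mu_k)$. It also shows that, on the set of the process, the lower capacity chooses a subset and leaves no more vacancies.

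Consequently, the orderly process for $\widehat C_\lambda$ with set $\widehat A$ is orderly for $\widehat C_\mu$. At its end, $\widehat C_\mu$ rejects everything that $\widehat C_\lambda$ rejects, and its vacancy vector is at most $\rho(A,\lambda)$. Extend the process for $\widehat C_\mu$ by Lemma~\ref{lem:forward}(a). Rejections persist and vacancies do not increase, which proves \eqref{eq:V2}. Applying \eqref{eq:V2} to initial segments shows that every offer process for $C_\lambda$ is one for $C_\mu$.

\medskip\noindent\emph{Step 2. Iteration.}
Let $r\in\Z^K$. Let $f$ be a weakly increasing map from $\{\mu\in\Lambda:\mu\le q(r)\}$ to $\Z^K$ with $f(q(r))\le r$. By induction, the sequence $r^0=0$, $r^{t+1}=f(q(r^t))$ weakly increases and is bounded by $r$. It therefore reaches a fixed point of $f\circ q$ that is at most $r$.

If $f$ is weakly increasing on all of $\Lambda$ and $f(\mu)\le\mu$, we may take $r$ to be the greatest element of $\Lambda$. We may also take $r$ to be any fixed point. So in this case $f\circ q$ has a least fixed point.

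\medskip\noindent\emph{Step 3. Conditions (R1), (R2) and (R4).}
We prove the following by induction on the length of an offer process for $C$ with set $A$:
\begin{quote}
$(*)$ The passes on $A$ stop at some vacancy vector $r$, and the process is an offer process for $C_{q(r)}$.
\end{quote}
For $A=\emptyset$, use Step 2 with $f(\mu)=\mu$. Assume $(*)$ for $A$, and let $x$ be offered. Since $C(A)=C_{q(r)}(A)$, the extended process is an offer process for $C_{q(r)}$, and hence for every $C_\mu$ with $\mu\le q(r)$. By \eqref{eq:V1} and \eqref{eq:V2}, Step 2 applies to $f=\rho(A+x,\cdot)$. So the passes on $A+x$ stop at some $r'\le r$, and $(*)$ holds for $A+x$.

By \eqref{eq:V2}, condition (R1) for $C_{q(r)}$, and \eqref{eq:mon},
\begin{gather*}
C(A+x)=C_{q(r')}(A+x)\subseteq C_{q(r)}(A+x)\subseteq C(A)+x,\\
|C(A+x)|=|q(r')|-|r'|\ge|q(r)|-|r|=|C(A)|.
\end{gather*}
These are (R1) and (R2). Every pass on $A$ uses capacities at most $q(r)$, so by \eqref{eq:V2} it chooses a subset of $C(A)$. Deleting contracts outside $C(A)$ therefore changes no pass, which gives (R4).

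\medskip\noindent\emph{Step 4. Condition (R3).}
Let $M_\lambda(P)$ and $\sigma_P(\lambda)$ be the matched set and the vacancy vector at the end of a complete run for $P$ under $C_\lambda$. For $\mu\le\lambda$, this run is also a run under $C_\mu$. Completing it there, and using \eqref{eq:V1}, \eqref{eq:V2} and (R1), we get
\begin{equation}\label{eq:V3}
M_\mu(P)\subseteq M_\lambda(P)\quad\text{and}\quad\sigma_P(\mu)\le\sigma_P(\lambda).
\end{equation}
By Step 2, $\sigma_P\circ q$ has a least fixed point $u$. For any fixed point $r$, we have $M_{q(u)}(P)\subseteq M_{q(r)}(P)$ by \eqref{eq:V3}. By \eqref{eq:mon},
\[
|M_{q(r)}(P)|=|q(r)|-|r|\le|q(u)|-|u|=|M_{q(u)}(P)|.
\]
So all fixed points give the same matched set. By $(*)$, a complete run under $C$ that ends with vacancy vector $r$ is a complete run under $C_{q(r)}$. This $r$ is thus a fixed point. Writing $M(P)$ for the matched set under $C$, we conclude that
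\begin{equation}\label{eq:fixed}
M(P)=M_{q(r)}(P)\quad\text{for every fixed point $r$ of }\sigma_P\circ q.
\end{equation}

Fix $i$ and $P_{-i}$, and write $\sigma_L$ for $\sigma_{(L,P_{-i})}$. By \eqref{eq:V1}, $\sigma_L(\lambda)\le\sigma_\emptyset(\lambda)$. If $L$ fails under $C_\lambda$, these two vectors have equal sums by Lemma~\ref{lem:basic}(c), and so they are equal. Let $u$ now be the least fixed point of $\sigma_\emptyset\circ q$. It does not depend on $i$'s list. We claim that $L$ fails under $C$ if and only if it fails under $C_{q(u)}$.

If $L$ fails under $C_{q(u)}$, then $\sigma_L(q(u))=u$, and $L$ fails under $C$ by \eqref{eq:fixed}. Conversely, let $L$ fail under $C$, and let $r$ be a fixed point of $\sigma_L\circ q$. By \eqref{eq:fixed}, $L$ fails under $C_{q(r)}$. Hence $\sigma_\emptyset(q(r))=r$, so $u\le r$. By \eqref{eq:V3}, $L$ fails under $C_{q(u)}$.

Since $C_{q(u)}$ is regular, the claim and Lemma~\ref{lem:basic}(d) give (R3). This proves part (a).

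\medskip\noindent\emph{Part (b).}
Let the given division be division 2. Let division 1 have one seat and accept only a new contract $w$, owned by a new individual and ignored by division 2. If $C^2(\cdot\,;a)$ is not regular, use the constant policy $(1,a)$. The aggregate rule equals $C^2(\cdot\,;a)$ on sets without $w$, so it is not regular.

Otherwise \eqref{eq:oqm} fails for some $a$ and some $A$ that is observable at capacity $a$. Use the forward monotone policy $q^1=1$, $q^2=a-1+\min\{r_1,1\}$. Then $A$ is observable for the aggregate rule, and $w$ can be offered at $A$. This offer changes the choice from $C^2(A;a)$ to $C^2(A;a-1)+w$. So (R1) or (R2) fails.

\medskip\noindent\emph{Part (c).}
Give every contract a different owner. Then every set is observable, and (R1), (R2) and (R4) become substitutability, size monotonicity and IRC. Condition (R3) is automatic, so GSq divisions remain admissible. The aggregate rule for this ownership is $\overline C$. By part (a), it has the three stated properties.

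Return to the true owners, and suppose that $\overline C(Y)$ has at most one contract per individual. By Step 3, each pass in its computation chooses a subset of $\overline C(Y)$, so no pass chooses an individual twice. By IRC, as in Lemma~\ref{lem:forward}(a), each pass agrees division by division with the corresponding pass for $C$. Hence $\overline C(Y)=C(Y)$. \qed

\subsection*{Proof of Proposition \ref{prop:group}}

Let $A\subseteq B$ be observable for $C$, with final vacancy vectors $r$ and $r'$. Put $\lambda=q(r)$ and $\mu=q(r')$. By $(*)$, $A$ is observable for $C_\lambda$ and $B$ is observable for $C_\mu$. Define $A^k$ and $B^k$ for $k\le K+1$ by \eqref{eq:cascade}, at these respective capacities. By Lemma~\ref{lem:forward}(b), for $k\le K$ they are observable for division $k$ at capacities $\lambda_k$ and $\mu_k$.

Suppose that $A^k\subseteq B^k$ and that $r'_m\le r_m$ for all $m<k$. This holds for $k=1$. Since $q$ is forward and monotone, $\mu_k\le\lambda_k$. So $A^k$ is observable at capacity $\mu_k$ as well. Writing $R^k$ for division $k$'s rejections, \eqref{eq:oqm} and \eqref{eq:strong} give
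\begin{gather*}
A^{k+1}=R^k(A^k;\lambda_k)\subseteq R^k(A^k;\mu_k)\subseteq R^k(B^k;\mu_k)=B^{k+1},\\
r'_k=\mu_k-|C^k(B^k;\mu_k)|\le\mu_k-|C^k(A^k;\mu_k)|\le r_k.
\end{gather*}
By induction, $R(A)=A^{K+1}\subseteq B^{K+1}=R(B)$ and $r'\le r$. Then \eqref{eq:mon} gives $|C(A)|\le|C(B)|$.

Hirata and Kasuya \cite{HiK26} prove that, when all rules satisfy IRC and strong observable substitutability, a strategy-proof COM is weakly group strategy-proof. Here IRC holds because the policies are forward. The COM is strategy-proof by Theorem~\ref{thm:monotone}(a) and Fact~\ref{fact}(a). \qed

\end{document}
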